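# Generic prioritary sheaves on the plane, by restriction to a cubic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drézet determined the generic prioritary sheaf on $\mathbb P^2$ when no semistable sheaf has the same invariants. We give a short proof of his theorem. Riemann–Roch identifies the Harder–Narasimhan factors, and restriction to a smooth cubic shows that the filtration splits. The proof needs no classification of exceptional bundles, no resolutions, no existence theorem for stable bundles, and no irreducibility theorem. We also deduce Drézet's refinement in terms of triangles.

## 1. Introduction

We work on $\mathbb P^2$ over $\mathbb C$. A class $v\in K(\mathbb P^2)\otimes\mathbb R$ of rank $r>0$ has slope $\mu=c_1/r$ and discriminant $\Delta=\mu^2/2-\mathrm{ch}_2/r$. Stability means Gieseker stability.

A torsion-free sheaf $V$ is *prioritary* if $\operatorname{Ext}^2(V,V(-1))=0$. A vector bundle $F$ is *exceptional* if it is simple and $\operatorname{Ext}^1(F,F)=\operatorname{Ext}^2(F,F)=0$. For such a bundle, let $x_F$ be the smaller root of $x^2-3x+r_F^{-2}$, and put
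$$I_F=(\mu_F-x_F,\ \mu_F+x_F).$$
These intervals are disjoint and cover $\mathbb Q$ [DL, D2]; both facts are reproved below. With $P(x)=(x+1)(x+2)/2$, define for $\mu\in I_F$
$$\delta(\mu)=P(-|\mu-\mu_F|)-\Delta_F,\qquad 
\delta'(\mu)=\delta(\mu)-\frac1{r_F^2}\Bigl(1-\frac{|\mu-\mu_F|}{x_F}\Bigr).$$

Our subject is the main structure theorem of Drézet's *Variétés de modules alternatives*.

**Theorem A** ([D3, Théorème 3.1]). *Let $r\ge1$, $c_1$, $c_2$ be integers with $-1<\mu\le0$ and $\Delta\ge\mu(\mu+1)/2$. Suppose that no semistable sheaf has these invariants. Let $F$ be the exceptional bundle with $\mu\in I_F$, and let $V$ be a generic prioritary sheaf with these invariants.*

1. *If $\Delta<\delta'(\mu)$, then $V\cong\bigoplus_{i=1}^nE_i^{a_i}$, where $n\in\{2,3\}$, the $E_i$ are exceptional, and $a_i>0$.*
2. *If $\Delta>\delta'(\mu)$ and $(c_1,c_2)\ne(0,1)$, then $p=r\,r_F(\delta(\mu)-\Delta)$ is a positive integer and $V\cong F^p\oplus U$. Here $U$ is a stable vector bundle, its slope $\mu_U\in I_F$ lies on the same side of $\mu_F$ as $\mu$, and $\Delta_U=\delta(\mu_U)$.*
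3. *If $(c_1,c_2)=(0,1)$, then $V\cong\mathcal O^{r-2}\oplus\mathcal V_x$, where $x$ is a point and $\mathcal V_x$ is the nonsplit extension of its ideal sheaf $\mathcal I_x$ by $\mathcal O$.*

The proof occupies §§2–5. In §6 we prove the companion result [D3, Théorème 3.2], which identifies the bundles in part 1.

### Previous work

Hirschowitz and Laszlo [HiL] proved that the stack of prioritary sheaves is irreducible. They also showed that, in the unstable case, the generic Harder–Narasimhan filtration has two or three factors, all but at most one of which are powers of exceptional bundles. Theorem A decides when the filtration splits and locates the boundary $\delta'$ between the cases.

Drézet's proof uses this irreducibility theorem, the Drézet–Le Potier existence theorem [DL], and the theory of mutations of exceptional bundles. For part 2 he constructs a bundle as the kernel of a map between sums of exceptional bundles. This requires an inductive global generation lemma and a proof that the kernel is prioritary. For part 1 he uses the generalized Beilinson spectral sequence and limits of infinite series of exceptional bundles.

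Coskun and Huizenga [CH, §§1, 5] later gave a numerical criterion for the generic filtration. They describe the planar case using exceptional collections and Kronecker modules. The vanishing that splits the filtration also follows from a theorem of Coskun, Huizenga and Kopper on tensor products [CHK, Theorem 1.6], which builds on the classification of exceptional and stable bundles. I know of no earlier proof of Theorem A that avoids this theory.

### What is new

The theorems are Drézet's; the contribution is the proof. Beyond standard facts on semistability and families of sheaves, it uses only Riemann–Roch, Serre duality and generic smoothness. There are two main changes.

* Restriction to a cubic (§5) replaces the construction of bundles. It also shows why $(c_1,c_2)=(0,1)$ is the only exception.
* A sign computation with the Euler form (§4) replaces the mutations, the spectral sequence and the limit argument.

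Several ingredients are known, and I reprove them so that no work is hidden. The argument of §3 follows [DL], [HiL] and [CH, §5]. Restriction to an anticanonical curve was used for exceptional and rigid bundles by Kuleshov and Orlov [KO]. Lemma 6(a) appears in [R, Lemma 6.3]. The use of Lemma 2 is modelled on [DL] and on Schofield's treatment of general quiver representations [S].

## 2. Preliminaries

### The Euler form

Put $q=1-2\Delta$ and $\varphi(t)=t(3-t)$. The function $\varphi$ is strictly increasing for $t\le3/2$. Riemann–Roch reads
$$2\chi(v,w)=r_vr_w\bigl(q_v+q_w-\varphi(\mu_v-\mu_w)\bigr).\tag{1}$$
In particular $\chi(v,v)=r_v^2q_v$, so an exceptional bundle $F$ has $q_F=r_F^{-2}=\varphi(x_F)$. We have $0<x_F<1/2$. Also, $x_F$ is irrational, because $9r_F^2-4$ is not a square.

Write $A\succ B$ if $\mu_A>\mu_B$, or if $\mu_A=\mu_B$ and $q_A>q_B$. This is the order of reduced Hilbert polynomials. For semistable sheaves $A,B$ with $|\mu_A-\mu_B|<3$, semistability and Serre duality give
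$$\operatorname{Ext}^2(A,B)=0,\qquad\text{and}\qquad \chi(A,B)=-\dim\operatorname{Ext}^1(A,B)\le0\ \text{ if }A\succ B.\tag{2}$$

Throughout, $C$ is a smooth cubic, and $A_C$ is the restriction of $A$ to $C$.

**Lemma 1.**

(a) *If $F$ is exceptional, then $F_C$ and $F$ are stable.*

(b) *A semistable sheaf with $q>0$ is a power $E^a$ of an exceptional bundle. An exceptional bundle is determined by its slope.*

(c) *The intervals $I_F$ are disjoint.*

*Proof.* (a) Since $\operatorname{Ext}^1(F,F(-3))=\operatorname{Ext}^1(F,F)^*=0$, every endomorphism of $F_C$ lifts to $F$. Thus $F_C$ is simple. For a proper nonzero subbundle $N\subset F_C$ with quotient $Q$, simplicity gives $\operatorname{Hom}(Q,N)=0$ and $\operatorname{Ext}^1(Q,N)\neq0$. By Riemann–Roch on $C$, $\mu(N)<\mu(Q)$. So $F_C$ is stable, and restricting saturated subsheaves shows that $F$ is stable.

(b) Let $E,E'$ be stable sheaves of the same slope, both with $q>0$. By (1) and (2) there are nonzero maps in both directions, so $E\cong E'$. Taking $E'=g^*E$ for $g\in\mathrm{PGL}_3$ shows that $E$ has no singular point. Since $0<\chi(E,E)=1-\dim\operatorname{Ext}^1(E,E)$, it is exceptional. Apply this to the Jordan–Hölder factors of a semistable sheaf with $q>0$: they all equal one rigid bundle, so the filtration splits. The second assertion follows from (a) and the isomorphism $E\cong E'$.

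(c) If $0<\mu_E-\mu_F\le x_E+x_F$, then
$$\varphi(\mu_E-\mu_F)\le\varphi(x_E+x_F)<\varphi(x_E)+\varphi(x_F)=q_E+q_F.$$
So $\chi(E,F)>0$, contrary to (2). ∎

A *chain* is a sequence $E_1,\dots,E_n$ of exceptional bundles with
$$0\ge\mu_{E_1}>\dots>\mu_{E_n}\ge-1,\qquad \chi(E_i,E_j)=0\quad(i<j).$$
The matrix $(\chi(E_i,E_j))$ is unitriangular, so $n\le\operatorname{rk}K(\mathbb P^2)=3$. Its entries are nonnegative by (1). Hence every positive combination of members of a chain has $q>0$.

### Families

A *family* is a flat family of sheaves over a smooth irreducible variety $S$. It is *complete* if its Kodaira–Spencer maps are surjective. A *very general* point of $S$ is one outside a countable union of proper closed subsets.

A prioritary sheaf has $\operatorname{Ext}^2(V,V)=0$, so the stack of prioritary sheaves is smooth and is covered by complete families. It therefore suffices to prove Theorem A on a dense open subset of the base of each such family. We shrink $S$ freely.

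**Lemma 2.** *Let $(W_s)$ be a family on a smooth projective variety, and let $M$ be a fixed sheaf. For very general $s$, every Kodaira–Spencer class $\xi\in\operatorname{Ext}^1(W_s,W_s)$ has the following properties.*

(a) *For every subsheaf $N\subset W_s$, the image of $\xi$ in $\operatorname{Ext}^1(N,W_s/N)$ is zero.*

(b) *For every map $f:M\to W_s$, we have $\xi\circ f=0$.*

*Proof.* The relative Quot scheme is a countable union of smooth locally closed subvarieties. By generic smoothness, each is smooth over a dense open subset of $S$, possibly with empty fibres. So at very general $s$, every tangent vector lifts to every point of the Quot scheme over $s$. The class in (a) is the obstruction to this lifting (see [HuL, Proposition 2.2.7]), and hence vanishes. For (b), apply (a) to the graph of $f$ in the family $M\oplus W_s$. ∎

Suppose the family is complete, $s$ is very general, and $Q=W_s/N$. Then
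$$\operatorname{Ext}^2(N\oplus Q,N\oplus Q)=0\quad\Longrightarrow\quad\operatorname{Ext}^1(N,Q)=0.\tag{3}$$
Indeed, the hypothesis makes both maps $\operatorname{Ext}^1(W_s,W_s)\to\operatorname{Ext}^1(W_s,Q)\to\operatorname{Ext}^1(N,Q)$ surjective, and their composite is zero by (a).

When we restrict families of torsion-free sheaves to a line or cubic $D$, we choose $D$ and shrink $S$ so that all the sheaves involved are locally free along $D$. Kodaira–Spencer classes then commute with restriction, and there is an exact sequence
$$\operatorname{Ext}^1(V,V)\longrightarrow\operatorname{Ext}^1_D(V_D,V_D)\longrightarrow\operatorname{Ext}^2(V,V(-D)).\tag{4}$$

## 3. The generic filtration

Fix a complete family $(V_s)$ of prioritary sheaves of class $v$, with $-1\le\mu\le0$. After shrinking $S$, the Harder–Narasimhan filtrations form a filtration of the family with flat factors [HuL, Theorem 2.3.2]. We drop the index $s$ and call the factors $G_1\succ\dots\succ G_n$.

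**Proposition 3.** *The slopes of the $G_i$ lie in $[-1,0]$, and $\operatorname{Ext}^\bullet(G_i,G_j)=0$ for $i<j$. One of the following holds.*

* **(S)** *$V$ is semistable and $q_v\le0$.*
* **(I)** *$G_i=E_i^{a_i}$ for a chain $E_1,\dots,E_n$.*
* **(II)** *There are two factors, $F^p$ and $U$ in some order. Here $F$ is exceptional, $q_U<0$, $\mu_U\in I_F$ and $\Delta_U=\delta(\mu_U)$.*

*Proof.* By (4), the restriction of the family to a line $L$ is complete. For very general $s$, apply (3) to the summands of $V_L=\bigoplus\mathcal O_L(d_i)$. It gives $|d_i-d_j|\le1$, so every $d_i$ is $-1$ or $0$. Since $G_1|_L$ is a subbundle and $G_n|_L$ a quotient of $V_L$, all the slopes lie in $[-1,0]$.

By (2), every $\operatorname{Ext}^2(G_i,G_j)$ vanishes. Applying (3) to the $k$-th step of the filtration gives
$$\sum_{i\le k<j}\chi(G_i,G_j)\ge0.$$
Each term is nonpositive by (2), so each is zero. By (2) again, $\operatorname{Ext}^\bullet(G_i,G_j)=0$ for $i<j$ and all $s$. Formula (1) now says
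$$q_{G_i}+q_{G_j}=\varphi(|\mu_{G_i}-\mu_{G_j}|)\ge0\qquad(i\ne j).$$
Two factors with $q\le0$ would thus have the same $q$ and the same slope, which is impossible.

If all factors have $q>0$, Lemma 1(b) gives (I). Otherwise exactly one factor $U$ has $q_U\le0$. Any other factor is a power of an exceptional bundle $F$, and
$$\varphi(|\mu_U-\mu_F|)=q_F+q_U\le\varphi(x_F).$$
The equality says that $\Delta_U=P(-|\mu_U-\mu_F|)-\Delta_F$. The inequality is strict because $x_F$ is irrational, so $q_U<0$ and $\mu_U\in I_F$. By Lemma 1(c) there is at most one such $F$. This gives (S) or (II). ∎

## 4. Which case occurs

Let $v$ be any real class of positive rank with $\mu\in I_F$. Put
$$p=r\,r_F(\delta(\mu)-\Delta),\qquad u=v-p[F].$$
By Riemann–Roch, $p=\chi(F,v)$ if $\mu\le\mu_F$, and $p=\chi(v,F)$ if $\mu\ge\mu_F$. We have $r_u=r-pr_F$ and $c_1(u)-r_u\mu_F=r(\mu-\mu_F)$. The definition of $\delta'$ therefore becomes
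$$r\,r_F^2\bigl(\Delta-\delta'(\mu)\bigr)=r_u-\frac{|c_1(u)-r_u\mu_F|}{x_F}.\tag{5}$$

**Lemma 4.** *In case (II), we have $\mu\in I_F$, the exponent of $F$ is $r\,r_F(\delta(\mu)-\Delta)$, and $\delta'(\mu)<\Delta<\delta(\mu)$.*

*Proof.* The slope $\mu$ is a weighted mean of $\mu_F$ and $\mu_U$, so $\mu\in I_F$. If $\mu\le\mu_F$, then $F\succ U$ and $\chi(F,U)=0$, so the exponent is $\chi(F,v)$. Otherwise $\chi(U,F)=0$, and it is $\chi(v,F)$. In both cases it equals the number $p$ above. Thus $\Delta<\delta(\mu)$ and $u=[U]$. The right side of (5) is positive because $\mu_U\in I_F$. ∎

**Lemma 5.** *Let $v=\sum a_i[E_i]$ for a chain of length at least two and real numbers $a_i>0$. If $\mu\in I_F$, then $\Delta<\delta'(\mu)$.*

*Proof.* Using the symmetry $E\mapsto E^*(-1)$, we may assume $\mu\le\mu_F$. Then $\chi(F,u)=0$. Also $p=\chi(F,v)>0$ by (1), since $q_v>0$ and $\varphi(\mu_F-\mu)<q_F$.

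Suppose $\Delta\ge\delta'(\mu)$. By (5), $r_u\ge0$. If $r_u=0$, then $c_1(u)=0$, and $\chi(F,u)=0$ forces $u=0$. If $r_u>0$, then (5) and $\chi(F,u)=0$ give
$$0\le\mu_F-\mu_u\le x_F,\qquad q_u=\varphi(\mu_F-\mu_u)-q_F\le0.$$
In either case $\chi(u,u)\le0$.

We have $\mu_{E_1}>\mu$, and $\mu_F$ is the only exceptional slope in $I_F$. So either $E_1=F$ or $\mu_{E_1}>\mu_F$.

If $E_1=F$, then $p=a_1$. Thus $u=\sum_{i\ge2}a_i[E_i]$ has $\chi(u,u)>0$, a contradiction.

If $\mu_{E_1}>\mu_F$, then $\chi(E_1,F)\le0$ by (2). It follows from (1) that $\chi(E_1,u)\le0$ as well, because for $u\neq0$ we have
$$q_u<q_F,\qquad \mu_{E_1}-\mu_F\le\mu_{E_1}-\mu_u<3/2.$$
Hence $a_1=\chi(E_1,v)=p\,\chi(E_1,F)+\chi(E_1,u)\le0$, again a contradiction. ∎

## 5. Splitting the filtration

Let $A,B$ be torsion-free sheaves. Apply $\operatorname{Hom}(A,-)$ to $0\to B(-3)\to B\to B_C\to0$. Since $\operatorname{Ext}^1(A,B(-3))$ is dual to $\operatorname{Ext}^1(B,A)$, we obtain
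$$\operatorname{Ext}^1(A,B)=0\ \text{ and }\ \operatorname{Hom}(A_C,B_C)=0\quad\Longrightarrow\quad\operatorname{Ext}^1(B,A)=0.\tag{6}$$

**Lemma 6.** *Let $(U_s)$ be a complete family of stable sheaves, locally free along $C$, and let $F$ be exceptional. For very general $s$, the bundle $W=U_s|_C$ has the following properties.*

(a) *$W$ is semistable.*

(b) *If $\mu_U=\mu_F$, every nonzero map $F_C\to W$ is an isomorphism.*

*Proof.* The space $\operatorname{Ext}^2(U,U(-3))=\operatorname{End}(U)^*$ has dimension one. By (4), the Kodaira–Spencer classes $\xi$ of the restricted family form a subspace of codimension at most one in $\operatorname{Ext}^1_C(W,W)$. They have trace zero, because $\det(U_s|_C)$ is constant. Serre duality on $C$ is the pairing $(\xi,\theta)\mapsto\operatorname{tr}(\xi\theta)$ with $\operatorname{End}(W)$. Therefore:

> An endomorphism $\theta$ of $W$ with $\operatorname{tr}(\xi\theta)=0$ for all these $\xi$ is a scalar.

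(a) Suppose that a subbundle $N\subset W$ has $\mu(N)>\mu(W/N)$. Riemann–Roch gives a nonzero map $W/N\to N$, and so a nonzero nilpotent endomorphism
$$\theta:W\to W/N\to N\to W.$$
By Lemma 2(a) and cyclicity of the trace, $\operatorname{tr}(\xi\theta)=0$ for all $\xi$. This is a contradiction.

(b) A nonzero map $f:F_C\to W$ is injective, since $F_C$ is stable and $W$ is semistable of the same slope. As $\chi_C(F_C,W)=0$, Serre duality gives a nonzero map $g:W\to F_C$. Then $fg\ne0$, and $\xi fg=0$ by Lemma 2(b). So $fg$ is a nonzero scalar, and $f$ is surjective. ∎

### Proof of Theorem A

By hypothesis the filtration has $n\ge2$ factors. By Lemmas 4 and 5, we are in case (I) if $\Delta<\delta'(\mu)$, and in case (II) if $\Delta>\delta'(\mu)$.

**Part 1.** The bundles $E_i|_C$ are stable with strictly decreasing slopes. By (6), $\operatorname{Ext}^1(E_j,E_i)=0$ for $i<j$, so the filtration splits. A chain has at most three members.

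**Part 2.** The numerical assertions follow from Proposition 3 and Lemma 4. Write the filtration as
$$0\to A\xrightarrow{\ \iota\ }V\xrightarrow{\ \pi\ }B\to0,\qquad\{A,B\}=\{F^p,U\}.$$

*The families $A$ and $B$ are complete.* The Kodaira–Spencer classes of a tangent vector satisfy $\pi\xi_V=\xi_B\pi$. Consider
$$\operatorname{Ext}^1(V,V)\longrightarrow\operatorname{Ext}^1(V,B)\longleftarrow\operatorname{Ext}^1(B,B).$$
The first map is surjective since $\operatorname{Ext}^2(V,A)=0$. The second is injective since $\operatorname{Hom}(A,B)=0$. So every element of $\operatorname{Ext}^1(B,B)$ is some $\xi_B$. The same argument works for $A$, using $\xi_V\iota=\iota\xi_A$ in $\operatorname{Ext}^1(A,V)$ and $\operatorname{Ext}^2(B,V)=0$.

*The general $U$ is stable.* A proper nonzero subsheaf $N\subset U$ with the same reduced Hilbert polynomial would have $\chi(N,U/N)=r_Nr_{U/N}\,q_U<0$. For very general $s$, this contradicts (2) and (3). Stability is open, so we may assume that every $U_s$ is stable.

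*The sequence splits.* We claim that $\operatorname{Hom}(A_C,B_C)=0$ for very general $s$. If $\mu_A>\mu_B$, this follows from Lemmas 1(a) and 6(a).

If the slopes are equal, then $A=F^p$. By Lemma 6(b), the claim can fail only if $r_U=r_F$. In that case $[U]=[F]-k[\mathcal O_x]$ for some integer $k$, and
$$0=\chi(F,U)=1-kr_F.$$
So $k=r_F=1$. Since $\mu_F=\mu\in(-1,0]$, we get $F=\mathcal O$ and $(c_1,c_2)=(0,1)$, which is excluded.

This proves the claim, and by semicontinuity it holds on a dense open set. There (6) gives $\operatorname{Ext}^1(B,A)=0$, so $V\cong F^p\oplus U$.

*$U$ is locally free.* In either order of the factors, we now know that $\operatorname{Ext}^1(U,F)=0$. Put $T=U^{**}/U$, a sheaf of finite length, and consider
$$\operatorname{Ext}^1(U,F)\to\operatorname{Ext}^2(T,F)\to\operatorname{Ext}^2(U^{**},F).$$
The last group is dual to $\operatorname{Hom}(F,U^{**}(-3))$, which vanishes by slope semistability. The middle group has dimension $r_F\cdot\operatorname{length}(T)$. So $T=0$.

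**Part 3.** Here $\Delta=1/r>0=\delta'(0)$ and $\delta(0)=1$. We are in case (II), with $F=\mathcal O$ and $p=r-1\ge1$. The factor $U$ has invariants $(1,0,1)$, so the filtration is
$$0\to\mathcal O^{r-1}\to V\to\mathcal I_x\to0.$$
The space $\operatorname{Ext}^1(\mathcal I_x,\mathcal O)=H^1(\mathcal I_x(-3))^*$ is one-dimensional. Hence the sequence splits exactly when $\dim\operatorname{Hom}(V,\mathcal O)\ge r$, a closed condition. It does not split for very general $s$, by (3) with $N=\mathcal I_x$. So the generic extension class is a nonzero vector of $\mathbb C^{r-1}$. A change of basis gives $V\cong\mathcal O^{r-2}\oplus\mathcal V_x$. ∎

## 6. The triangles

The refinement of part 1 is stated in terms of the binary tree $\mathbf T$ of *triads* [DL, D1]. Its root is $(\mathcal O(-1),\Omega^1(1),\mathcal O)$. The children of $(E,F,G)$ are $(E,F',F)$ and $(F,F'',G)$, where
$$F'=\ker\bigl(F\otimes\operatorname{Hom}(F,G)\to G\bigr),\qquad F''=\operatorname{coker}\bigl(E\to F\otimes\operatorname{Hom}(E,F)^*\bigr).$$
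We use only one property of this construction: each triad, read backwards, is a chain.

The *triangle* of a triad is the set of points $(\mu,\Delta)$ of nonzero nonnegative real combinations of its members.

**Theorem B** ([D3, Théorème 3.2]).

1. *Two distinct triangles are disjoint, or meet in the vertex or side spanned by their common bundles.*
2. *A point $(\mu,\Delta)$ with $\mu\in[-1,0]\cap I_F$ lies in a triangle if and only if it is $(\mu_F,\Delta_F)$ or satisfies $\mu(\mu+1)/2\le\Delta<\delta'(\mu)$.*
3. *If an integral class $v$ of positive rank lies in the triangle of $(E,F,G)$, its generic prioritary sheaf is $E^a\oplus F^b\oplus G^c$, where*
$$a=\chi(v,E),\qquad b=\chi(v,F)-\chi(E,F)\chi(v,E),\qquad c=\chi(G,v).$$

Drézet writes the region in part 2 as $\mu(\mu+1)/2\le\Delta\le\delta'(\mu)$. The two descriptions agree on rational points, since $\delta'(\mu)$ is irrational for rational $\mu\ne\mu_F$. Part 3 corrects misprints in the multiplicities in the arXiv version of [D3].

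*Proof.* We first establish two facts about chains.

*A class is a positive real combination of a chain in at most one way.* Suppose $v=\sum a_i[E_i]=\sum a'_j[E'_j]$. Since $\chi(E_1,v)=a_1>0$, (2) gives $\mu_{E'_1}\ge\mu_{E_1}$. By symmetry the slopes are equal, so $E_1=E'_1$ and $a_1=a'_1$. Subtract this term and repeat.

*Every chain is contained in a triad.* Let $(Y,X)$ be a chain, and let $Z$ be exceptional with $\mu_X<\mu_Z<\mu_Y$. By (1) and (2),
$$q_X+q_Z\le\varphi(\mu_Z-\mu_X)<\varphi(\mu_Y-\mu_X)=q_X+q_Y.$$
This and the symmetric inequality give
$$r_Z>\max(r_X,r_Y).\tag{7}$$

Now let $\sigma$ be a chain. Let $(E,F,G)$ be a triad such that $[\mu_E,\mu_G]$ contains the slopes of $\sigma$; the root is one. If $\sigma\not\subset\{E,F,G\}$, some $X\in\sigma$ has, say, $\mu_E<\mu_X<\mu_F$. Then $r_X>r_F$ by (7). No $Y\in\sigma$ has $\mu_Y>\mu_F$, since (7) would then give $r_F>r_X$. So we can pass to the child $(E,F',F)$. The middle rank increases at each step by (7), and a step is possible only while it is below the largest rank in $\sigma$. The descent therefore ends at a triad containing $\sigma$.

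Part 1 follows from the first fact. In part 3, the inequality $q_v>0$ excludes case (S), and Lemmas 4 and 5 exclude case (II); at a vertex, note that $\delta'(\mu_F)=\Delta_F$. So we are in case (I), and the filtration splits as in §5. The first fact identifies the summands, and the unitriangular Euler matrix gives the multiplicities.

For part 2, use the coordinates $(\mu,y)$ with $y=\Delta-\mu^2/2$, in which the triangles are Euclidean. The lower bound becomes $y\ge\mu/2$. It holds at each vertex, hence on each triangle. The upper bound is Lemma 5.

Conversely, the points $(\mu_F,\Delta_F)$ are vertices by the second fact. Every rational point with $-1<\mu\le0$ and $\Delta\ge\mu(\mu+1)/2$ is represented by a sheaf
$$V=\mathcal O(-1)^k\oplus\mathcal O^l\oplus\mathcal I_Z,\qquad Z\text{ finite}.\tag{8}$$
This sheaf is prioritary, since $\operatorname{Hom}(V,V(-2))=0$. Apply Proposition 3 to a complete family containing it, and suppose $\Delta<\delta'(\mu)$. Lemma 4 excludes (II). To exclude (S), put $t=|\mu-\mu_F|$. The function
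$$1-2\delta'=\varphi(t)+q_F-2q_Ft/x_F$$
is concave in $t$, positive at $0$ and zero at $x_F$. Hence $\delta'<1/2$ on $I_F$. So (I) holds, and the point lies in a triangle.

It remains to pass to real points. Over any $\mu$, the union of the triangles is an interval starting at $y=\mu/2$, because each non-root triangle over $\mu$ shares with its parent a side over $\mu$. Neither half of $I_F\setminus\{\mu_F\}$ contains the slope of a vertex. On each half, the upper endpoint of this interval is therefore a finite-valued supremum of affine functions, hence convex and continuous. It equals $\delta'(\mu)-\mu^2/2$ at rational $\mu$, and so at every $\mu$. ∎

## 7. The classical background as a corollary

This section is not used above. It shows that the background to the statement of Theorem A follows from the same argument.

**The intervals $I_F$ cover $\mathbb Q$.** Suppose a rational number $\mu$ lies in none of them. It is not an integer, and after twisting we may assume $-1<\mu<0$. Apply Proposition 3 to a complete family containing a sheaf (8) with invariants $(\mu,1/2)$. Only case (S) is possible. A Jordan–Hölder factor is then a stable sheaf $U$ of slope $\mu$ with $\chi(U,U)=0$, so $\dim\operatorname{Ext}^1(U,U)=1$.

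By Lemma 6(a), we may deform $U$ so that $U_C$ is a semistable bundle. We have
$$\dim\operatorname{End}(U_C)\le1+\dim\operatorname{Ext}^1(U,U(-3))=2.$$
By Atiyah's classification [A], a semistable bundle of rank $r$ and degree $d$ on $C$ has at least $\gcd(r,d)$ independent endomorphisms. So the invariants of $U$ satisfy $h:=\gcd(r,c_1)\le2$. The equation $\chi(U,U)=0$ reads
$$c_1^2=r\,(r+c_1^2-2c_2),$$
and $h$ divides the second factor. Thus $r/h$ divides $(c_1/h)^2$. This forces $r/h=1$, so $\mu$ is an integer, a contradiction.

**Semistable sheaves exist for integral classes of positive rank with $\Delta\ge\delta(\mu)$** [DL]. After twisting, (8) gives a prioritary sheaf of the required class. Case (I) is excluded because $\delta(\mu)>1/2$, and case (II) by Lemma 4. So its general deformation is semistable.
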